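\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\curl}{\operatorname{curl}}

\title{Convergence of the Proximal Power Method\\ without Passing to Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

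\begin{abstract}
The proximal power method computes nonlinear eigenvectors of a one-homogeneous convex functional by alternating between its proximal operator and a normalization. The available convergence theorems only provide a convergent subsequence. We prove that for the total variation on a smooth planar domain or on a rectangle the whole sequence converges to an eigenvector, for every bounded initial image of finite total variation. Nothing is assumed about the limit, which need not be isolated or a ground state. We also show that no such theorem holds for general functionals: there is a smooth norm on $\R^3$ for which the method accumulates at a whole circle unless it is started at an eigenvector. For polyhedral functionals, such as the total variation on a graph, the method reaches an exact eigenvector in finitely many steps.
\end{abstract}

\section{Introduction}

The solutions of $\lambda u\in\partial J(u)$ are the shapes which variational denoising with a one-homogeneous regularizer $J$ preserves up to a loss of contrast. They underlie spectral decompositions of images \cite{Gilboa} and relaxations of graph cuts \cite{HB}. To compute them, Bungert, Hait-Fraenkel, Papadakis and Gilboa \cite{BHPG} analyzed the power method for the proximal operator of $J$. Their main theorem says that, under a Poincar\'e inequality and a compactness assumption, a \emph{subsequence} of the iterates converges to an eigenvector.

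The theorem has since been extended to other degrees of homogeneity and to Banach spaces \cite{BB22}, and to inverse and dual power methods \cite{LFT25,LFT26}. All these results are subsequential. The same limitation appears for the extinction profiles of the planar total variation flow \cite{ACDM,BBCN}. Convergence of the whole sequence or trajectory is known in special situations: in one space dimension \cite{BF}, for simple ground states \cite{HL}, under positivity conditions \cite{BB20}, and for related fractional programs with the Kurdyka--\L ojasiewicz property \cite{BC}. None of these covers the total variation in the plane, which is the prototypical example of \cite{BHPG}. There the iterates change sign, eigenvectors can form continua, and we know of no \L ojasiewicz inequality.

This paper asks whether the method itself converges. We obtain the following answers.
\begin{enumerate}
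\item For the total variation on a smooth bounded planar domain, a rectangle, or a flat two-dimensional torus, the whole sequence converges for every bounded initial datum (Theorem~\ref{thm:main}). This is our main result.
\item Under the hypotheses of \cite{BHPG} alone, convergence can fail for almost every initial datum, even for a smooth norm on $\R^3$ (Theorem~\ref{thm:counter}).
\item For polyhedral functionals the method terminates (Proposition~\ref{prop:poly}).
\end{enumerate}

The proof of the main result follows the level curves of the iterates. We first show that the areas swept by almost every level curve are square summable. This makes a large family of integrals along the curves convergent, which determines all limit curves except circles and circular arcs. We then show that circles and arcs cannot drift.

Several ingredients have predecessors. The rescaling and the $L^\infty$ bound are discrete versions of those in \cite{ACDM}. The level set description of the proximal operator is classical, see \cite{Chambolle}. Our curve integrals adapt the construction of Lyapunov functionals from first integrals due to Zelenyak \cite{Zelenyak} and Matano \cite{Matano}. Weighted energies were used to exclude a drift by translations in \cite{BJP}, and Lemma~\ref{lem:stab} is an estimate of the type introduced by Fuglede \cite{Fuglede}. The counterexample builds on the ``Mexican hat'' functions of \cite{PdM,AMA}.

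\section{Setting and Definitions}

Let $\calH$ be a real Hilbert space and let $J:\calH\to[0,\infty]$ be convex, lower semi-continuous, and absolutely one-homogeneous, with null-space $\calN(J)$. Recall that $p\in\partial J(u)$ if and only if $\langle p,v\rangle\le J(v)$ for all $v$, with equality for $v=u$. We write
\[
\prox^J_\alpha(u)=\operatorname*{arg\,min}_{v\in\calH}\ \tfrac12\norm{v-u}^2+\alpha J(v).
\]
We call $u\ne0$ an eigenvector if $\lambda u\in\partial J(u)$ for some $\lambda$. In this case $\prox_\alpha^J(u)=(1-\alpha\lambda)u$ for $\alpha\lambda<1$.

\paragraph{Proximal power method.}
For $f\in\calN(J)^\perp\setminus\{0\}$ with $J(f)<\infty$ the method reads
\begin{equation}\label{eq:ppm}
u^0=\frac{f}{\norm f},\qquad u^{k+1}=\frac{\prox^J_{\alpha_k}(u^k)}{\norm{\prox^J_{\alpha_k}(u^k)}}.
\end{equation}
The hypotheses of \cite{BHPG} are the following.

\begin{assumption}[Poincar\'e inequality]\label{ass:P}
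For some $c_P>0$ one has $J\ge c_P\norm{\cdot}$ on $\calN(J)^\perp$.
\end{assumption}
\begin{assumption}[Compactness]\label{ass:C}
The functional $\norm{\cdot}+J$ has compact sub-level sets.
\end{assumption}

\begin{definition}[Admissible parameters]
The parameters are \emph{admissible} if $\inf_k\alpha_k>0$ and $\sup_k\alpha_kJ(u^k)<1$.
\end{definition}

Since $J(u^k)$ does not increase, this includes the constant rule $\alpha_k=q/J(u^0)$ and the variable rule $\alpha_k=q/J(u^k)$ of \cite{BHPG}, where $0<q<1$.

\paragraph{Rescaling.}
A different normalization of the iterates will be more convenient.

\begin{lemma}[Rescaled iteration]\label{lem:rescale}
Let Assumption~\ref{ass:P} hold and let the parameters be admissible. Then \eqref{eq:ppm} is well-defined and $J(u^k)$ is non-increasing. There are $\theta>0$, numbers $\theta_k\in[\theta,1-\theta]$, and numbers $s_k>0$, bounded and bounded away from zero, such that $v^k:=u^k/s_k$ satisfies
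\begin{equation}\label{eq:rec}
v^{k-1}=(1-\theta_k)v^k+\theta_kp^k,\qquad p^k\in\partial J(v^k).
\end{equation}
Moreover $\norm{v^k-v^{k-1}}\to0$, and every accumulation point $v$ of $(v^k)$ satisfies $v\in\partial J(v)$ and $\norm v=\lim_kJ(u^k)>0$.
\end{lemma}

\begin{proof}
Let $a_k=\norm{\prox^J_{\alpha_k}(u^k)}$. If $a_k=0$, then $u^k/\alpha_k\in\partial J(0)$ and $1\le\alpha_kJ(u^k)$, which is excluded. Hence $u^k=a_ku^{k+1}+\alpha_kp^{k+1}$ with $p^{k+1}\in\partial J(u^{k+1})$. Testing with $u^{k+1}$ and with $u^k$ gives
\[
a_k+\alpha_kJ(u^{k+1})\le1\le a_k+\alpha_kJ(u^k),
\]
so $J(u^k)$ is non-increasing. Subgradients are orthogonal to $\calN(J)$, hence so are the iterates, and $J(u^k)\ge c_P$. Thus $\alpha_k$, $a_k$ and $1-a_k$ are bounded and bounded away from zero. The numbers $s_k=\sum_{j\ge k}\alpha_j\prod_{k\le i<j}a_i$ satisfy $s_{k-1}=\alpha_{k-1}+a_{k-1}s_k$, which gives \eqref{eq:rec} with $\theta_k=\alpha_{k-1}/s_{k-1}$.

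The functional $E=J-\frac12\norm{\cdot}^2$ is bounded below along $(v^k)$, and
\[
E(v^{k-1})-E(v^k)\ge\langle p^k-v^k,v^{k-1}-v^k\rangle-\tfrac12\norm{v^{k-1}-v^k}^2\ge\tfrac12\norm{v^{k-1}-v^k}^2 .
\]
Therefore $v^{k-1}-v^k\to0$ and $p^k-v^k\to0$. The last claims follow because $\partial J$ is closed and $J(u^k)=\langle p^k,v^k\rangle/\norm{v^k}$.
\end{proof}

We will repeatedly use that a bounded solution of $x_{k-1}=(1-\theta_k)x_k+\theta_ky_k$ is a convex combination of the later $y_j$:
\begin{equation}\label{eq:avg}
x_k=\sum_{j>k}\omega_{kj}\,y_j,\qquad \omega_{kj}=\theta_j\prod_{k<i<j}(1-\theta_i),\qquad\sum_{j>k}\omega_{kj}=1 .
\end{equation}

\section{Analysis for the Total Variation in the Plane}

In this section $\Omega$ is a bounded connected open subset of $\R^2$ with $C^\infty$ boundary, or a flat two-dimensional torus. We take $\calH=L^2(\Omega)$ and $J(u)=|Du|(\Omega)$, so that Assumption~\ref{ass:P} holds and Assumption~\ref{ass:C} fails. We fix admissible parameters and a datum $f\in\mathrm{BV}(\Omega)\cap L^\infty(\Omega)$, $f\neq0$, with zero mean. Constants $C$ never depend on the iteration index.

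The proximal operator of $J$ preserves order and commutes with adding constants, so it is non-expansive in $L^\infty$. Hence $p^1\in L^\infty$. Comparing the images of $u^k$ and of $u^k+\alpha_kp^k$, the latter being $u^k$, gives $\norm{p^{k+1}}_\infty\le\norm{p^k}_\infty$. By \eqref{eq:avg},
\[
\norm{v^k}_\infty\le M,\qquad\norm{p^k}_\infty\le M,\qquad M:=\norm{p^1}_\infty .
\]
Thus $(v^k)$ is bounded in $\mathrm{BV}\cap L^\infty$ and precompact in $L^2$. We have to show that it has only one accumulation point.

\subsection{Level sets}

Let $P(E)=J(\one_E)$ be the perimeter in $\Omega$, and put
\[
A^k_t=\{v^k>t\},\qquad\calF_t(E)=P(E)-t|E| .
\]
For all $t\in\R$ and $k\ge1$ we have
\begin{equation}\label{eq:calib}
\int_Ep^k\le P(E)\quad\text{for all }E,\text{ with equality for }E=A^k_t .
\end{equation}
Indeed, the coarea formula gives equality for almost every $t$, and lower semi-continuity along $t_i\downarrow t$ extends it to every $t$. The same statement holds for an accumulation point $v$, with $v$ in place of both $p^k$ and $v^k$.

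By \eqref{eq:rec}, the value $v^{k-1}(x)$ lies between $v^k(x)$ and $p^k(x)$. So $p^k<t$ on $A^k_t\setminus A^{k-1}_t$ and $p^k>t$ on $A^{k-1}_t\setminus A^k_t$, and \eqref{eq:calib} yields
\begin{equation}\label{eq:descent}
\calF_t(E)-\calF_t(A^k_t)\ge\int_{E\triangle A^k_t}|p^k-t|
\qquad\text{if }\ A^{k-1}_t\cap A^k_t\subset E\subset A^{k-1}_t\cup A^k_t .
\end{equation}
Again by \eqref{eq:calib}, all these level sets belong to
\[
\calM=\{A\subset\Omega:\ P(A)\le P(E)+M|A\triangle E|\ \text{ for all }E\subset\Omega\},
\]
which is compact for the distance $|A\triangle B|$. We write $\partial A\subset\overline\Omega$ for the support of the perimeter measure of $A$ in $\Omega$, and quote the following classical result.

\begin{prop}[Regularity]\label{prop:reg}
For $A\in\calM$ the set $\partial A$ is a finite disjoint union of embedded $C^1$ curves. Each of them is either closed and contained in $\Omega$, or meets $\partial\Omega$ exactly in its two endpoints, and there orthogonally. If $A_i\to A$ in $\calM$, then for large $i$ the components of $\partial A_i$ correspond one-to-one to those of $\partial A$, and they converge to them in $C^1$ as oriented curves.
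\end{prop}

In the interior this is the planar case of Tamanini's theorem \cite{Tamanini} on sets which minimize the perimeter in discs of radius $\varrho$ up to an error $C\varrho^2$; see also \cite[Part~III]{Maggi}. Near $\partial\Omega$, flattening the boundary conformally and reflecting evenly produces a set of the same kind. Its normal on the axis is invariant under the reflection, which gives the orthogonality.

We denote by $\nu$ the outer normal, by $\tau$ the unit tangent with $\nu\wedge\tau=1$, and by $\kappa$ the curvature, so that $\partial_s\nu=\kappa\tau$ for the arc length $s$. The first variation gives $|\kappa|\le M$. Length, or one-dimensional Hausdorff measure, is denoted by $\ell$.

A \emph{chart} is a smooth diffeomorphism $\Psi(\sigma,y)$ from $\mathbb I\times(-1,1)$ onto a relatively open subset of $\overline\Omega$, where $\mathbb I$ is a circle or a compact interval, whose lines $\{y=\mathrm{const}\}$ meet $\partial\Omega$ orthogonally. Proposition~\ref{prop:reg} and compactness provide $\varepsilon_0>0$ and a finite list of charts with the following property. For any subfamily of $\calM$ of diameter at most $\varepsilon_0$ there are pairwise disjoint charts from the list, outside of which all its sets agree and have no boundary, and in each of which every set is the region below a graph $y(\sigma)$. These graphs satisfy $|y|\le\frac12$ and $y'=0$ on $\partial\mathbb I$, and they are uniformly bounded in $C^{1,1}$. Different components of one boundary are uniformly separated, so for small $\varepsilon_0$ the resulting pairing of components does not depend on the charts.

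\begin{definition}[Branches]
Let $T$ be a compact interval such that $\{A^{k-1}_t,A^k_t:t\in T\}$ has diameter at most $\varepsilon_0$ for all large $k$. Following one component through the pairing gives curves $\gamma^k_t\subset\partial A^k_t$, $t\in T$, and charts with images $O_k\supset\gamma^{k-1}_t\cup\gamma^k_t$. We call this a \emph{branch} over $T$. Over an arbitrary compact interval we also allow the \emph{trivial branch} $\gamma^k_t=\partial A^k_t$, $O_k=\Omega$.
\end{definition}

On a branch we only consider large indices. Choose constants $b_k$ recursively such that
\[
V_j(t)=|A^j_t\cap O_k|+b_k,\qquad j\in\{k-1,k\},\ t\in T,
\]
defines $V_j$ consistently. This is possible because the area between $\gamma^j_t$ and $\gamma^j_{t'}$ does not depend on the chart. For the trivial branch we take $b_k=0$. We set
\[
F_k(t)=\ell(\gamma^k_t)-tV_k(t),\quad d_k=F_{k-1}-F_k,\quad
Z_k(t)=O_k\cap(A^{k-1}_t\triangle A^k_t),\quad m_k(t)=|Z_k(t)| .
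\]
Taking $E=A^k_t\triangle Z_k(t)$ in \eqref{eq:descent} gives
\begin{equation}\label{eq:diss}
d_k(t)\ge\int_{Z_k(t)}|p^k-t|\ge0 .
\end{equation}
The same holds in the other charts, so $d_k(t)\le\calF_t(A^{k-1}_t)-\calF_t(A^k_t)$. Hence the $F_k$ are uniformly bounded and decrease to a limit $F_\infty$. Since the lengths are bounded and $|V_k(t)-V_k(t')|\le|\Omega|$, the $V_k$ are uniformly bounded as well. We write $e_k=F_k-F_\infty\ge0$ for the energy which is still to be dissipated.

\begin{lemma}[Monotonicity of the distribution functions]\label{lem:h}
On every branch $F_\infty$ is convex. There are convex functions $H_k$ on $T$ with right derivative $-V_k$ such that $h_k:=H_k-F_\infty$ is non-increasing in $k$ and
\begin{equation}\label{eq:h}
\theta e_{k+1}\le h_k\le e_k,\qquad\theta d_k\le h_{k-2}-h_k .
\end{equation}
\end{lemma}

\begin{proof}
On $Z_k(t)$ we have $|v^{k-1}-t|\le\theta_k|p^k-t|$ by \eqref{eq:rec}. So \eqref{eq:diss} shows that
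\[
\tilde F_k(t):=F_k(t)+\frac1{\theta_k}\int_{Z_k(t)}|v^{k-1}-t|
\quad\text{satisfies}\quad F_k\le\tilde F_k\le F_{k-1}.
\]
Define $H_k=\sum_{j>k}\omega_{kj}\tilde F_j$. Then $F_\infty+\theta e_{k+1}\le H_k\le\tilde F_{k+1}\le F_k$ and
\[
H_{k-1}-H_k=\theta_k(\tilde F_k-H_k)\ge\theta(\tilde F_k-\tilde F_{k+1})\ge0 .
\]
Adding two consecutive inequalities gives $H_{k-2}-H_k\ge\theta(\tilde F_{k-1}-\tilde F_{k+1})\ge\theta d_k$.

It remains to compute $H_k'$. Let $t<t'$ and $G=O_k\cap(A^k_t\setminus A^k_{t'})$. Testing \eqref{eq:calib} with $A^k_t\setminus G$ and with $A^k_{t'}\cup G$ gives $\ell(\gamma^k_t)-\ell(\gamma^k_{t'})=\int_Gp^k$. By the layer cake formula this means
\[
\int_G(p^k-v^k)=F_k(t)-F_k(t')-x_k,\qquad x_k:=\int_t^{t'}V_k .
\]
On $O_k$ we have the pointwise identity
\[
(v^{k-1}-t)_+-(v^k-t)_+=\one_{A^k_t}\,\theta_k(p^k-v^k)+\one_{Z_k(t)}|v^{k-1}-t| .
\]
Subtracting the same identity for $t'$ and integrating over $O_k$, we get $x_{k-1}-x_k=\theta_k(\tilde F_k(t)-\tilde F_k(t')-x_k)$. Now \eqref{eq:avg} gives $x_k=H_k(t)-H_k(t')$. Since $V_k$ is non-increasing and right-continuous, $H_k$ is convex with right derivative $-V_k$, and $F_\infty=\lim H_k$ is convex.
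\end{proof}

Let $\mu_k=H_k''$ and $\mu_\infty=F_\infty''$, which are finite measures on the interior of $T$. Note that $\mu_k$ is the distribution of the values of $v^k$, both on $O_k$ and on $O_{k+1}$. For a given $t^*$ we write $T_\rho=[t^*-\rho,t^*+\rho]$.

The dissipation $d_k(t)$ does not control the swept area $m_k(t)$, because a level curve can jump across a plateau at almost no cost. The next lemma shows that such jumps are nevertheless square summable on average.

\begin{lemma}[Square summability]\label{lem:square}
On every branch, and whenever $T_{2\rho}\subset T$,
\[
\sum_{j>k}\int_{T_\rho}m_j^2\dd t\le C\int_{T_{2\rho}}e_{k-1}\dd\mu_\infty+\frac C\rho\int_{T_{2\rho}}e_{k-1}\dd t ,
\]
where $C$ does not depend on $k$ and $\rho$.
\end{lemma}

\begin{proof}
Choose $a\in[t^*-\frac32\rho,t^*-\rho]$ with $e_{k-1}(a)\le\frac2\rho\int_{T_{2\rho}}e_{k-1}\dd t$, and let $b=t^*+\rho$. Let $0\le\psi\le1$ be supported in the interior of $T_{2\rho}$, with $\psi=1$ on $[a,b]$ and $|\psi'|\le C/\rho$.

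Fix $j$. For $x\in O_j$ let $L_x$ be the interval with endpoints $v^{j-1}(x)$ and $v^j(x)$, closed on the left and open on the right. Then $x\in Z_j(t)$ if and only if $t\in L_x$. In this case $|p^j(x)-t|\ge|p^j(x)-v^{j-1}(x)|\ge\theta|L_x|$, so $\theta\int_{Z_j(t)}|L_x|\dd x\le d_j(t)$ by \eqref{eq:diss}. We have
\[
\int_a^bm_j^2\dd t=\int_{O_j}\int_{O_j}|L_x\cap L_y\cap[a,b]|\dd x\dd y .
\]
If the intersection is non-empty, its left endpoint lies in $L_x\cap L_y$ and equals $a$, $\min L_y$, or $\min L_x$. We bound its length by $|L_x|$ in the first two cases and by $|L_y|$ in the third, and obtain
\begin{equation}\label{eq:m2}
\theta\int_a^bm_j^2\dd t\le|\Omega|\,d_j(a)+2\int\psi\,d_j\dd(\mu_{j-1}+\mu_j).
\end{equation}
The first terms on the right sum to $|\Omega|e_k(a)$.

The second terms telescope. Let $\Lambda=\sup_i\norm{h_i'}_\infty$ and
\[
B_i=2\int\psi h_i\dd\mu_\infty+2\Lambda\int|\psi'|h_i\dd t-\int\psi\,(h_i')^2\dd t .
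\]
Since $\mu_i=\mu_\infty+h_i''$, an integration by parts gives, for $i<j$,
\[
0\le\int\psi\,(h_i-h_j)\dd(\mu_i+\mu_j)\le B_i-B_j .
\]
We use this for the pairs $(j-2,j)$, $(j-2,j-1)$ and $(j-1,j)$. By \eqref{eq:h},
\[
\theta\int\psi\,d_j\dd(\mu_{j-1}+\mu_j)\le\int\psi\,(h_{j-2}-h_j)\dd(\mu_{j-1}+\mu_j)\le2(B_{j-2}-B_j).
\]
By convexity $h_i'\to0$ almost everywhere, so $B_i$ decreases to zero. The sum of the right hand sides over $j>k$ is therefore at most $4B_{k-1}$, and the claim follows from \eqref{eq:m2} and $h_{k-1}\le e_{k-1}$.
\end{proof}

We first apply both lemmas to the trivial branch. Call $t$ \emph{regular} if it is not an atom of its measure $\mu_\infty$. All but countably many levels are regular. By Lemma~\ref{lem:h} every accumulation point $v$ has distribution $\mu_\infty$. So for regular $t$ we have $|\{v=t\}|=0$, the sets $A^k_t$ converge to $\{v>t\}$ whenever $v^k\to v$ along a subsequence, and $|A^{k-1}_t\triangle A^k_t|\to0$. For regular $t^*$ the diameter of $\{A^{k-1}_t,A^k_t:t\in T_\rho\}$ is arbitrarily small if $\rho$ is small and $k$ is large. Hence the boundaries split into finitely many branches over such an interval. Finally, Lemma~\ref{lem:square} gives
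\begin{equation}\label{eq:ae}
\sum_k|A^{k-1}_t\triangle A^k_t|^2<\infty\qquad\text{for almost every }t .
\end{equation}

\subsection{Curves of centers}

From now on $t>0$ and $r=1/t$, and all branches are non-trivial. The \emph{curve of centers} of a curve $\gamma$ is
\[
c(x)=x-r\nu(x),\quad x\in\gamma,\qquad\partial_sc=r(t-\kappa)\tau .
\]
It is constant exactly if $\kappa\equiv t$. For a smooth vector field $\beta$ on the plane (or on the torus) we define
\[
I_\beta(\gamma)=\int_\gamma\beta(c)\cdot\mathrm dc,\qquad\phi=\curl\beta .
\]
Consider graphs $X_\lambda=\Psi(\cdot,y+\lambda\eta)$, $0\le\lambda\le1$, with $y,\eta\in C^{1,1}$ and $y'=\eta'=0$ on $\partial\mathbb I$. Denote $\partial_\lambda$ by a dot and put $Y=\dot X$. Suppose that
\begin{equation}\label{eq:ends}
\beta(c)=0\quad\text{at the endpoints of all the }X_\lambda ,
\end{equation}
which is no condition for closed curves. Then $\frac{\mathrm d}{\mathrm d\lambda}I_\beta=\int\phi(c)\,\dot c\wedge\mathrm dc$. Since $\dot c-Y=-r\dot\nu$ is parallel to $\tau$, this becomes
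\begin{equation}\label{eq:first}
\frac{\mathrm d}{\mathrm d\lambda}I_\beta=\int\phi(c)\,Y\wedge\mathrm dc=-r\int\phi(c)\,(\kappa-t)\,Y\cdot\nu\dd s .
\end{equation}
Up to the factor $-r$, this is the first variation of $\calF_t$ with the weight $\phi(c)$.

\begin{lemma}[Change in one step]\label{lem:step}
On a branch let $X_0=\gamma^k_t$ and $X_1=\gamma^{k-1}_t$, and assume \eqref{eq:ends}. Then
\[
|I_\beta(\gamma^k_t)-I_\beta(\gamma^{k-1}_t)|\le C\big(\norm\phi_\infty+\delta\norm{\nabla\phi}_\infty+\delta\norm{\nabla^2\phi}_\infty\big)\big(d_k(t)+m_k(t)^2\big)
\]
holds with $\delta=1$. It also holds with any $\delta$ such that the curves of centers of all $X_\lambda$ lie in a disc of radius $\delta$. The constant is independent of $\beta$ and $\delta$, and locally uniform in $t>0$.
\end{lemma}

\begin{proof}
For smooth $0\le\chi\le1$ the graphs $y+\lambda\chi\eta$ are competitors in \eqref{eq:descent}. Hence $(\kappa-t)Y\cdot\nu\ge0$ almost everywhere on $X_0$. In the chart, $\calF_t$ is the integral of a smooth function of $(\sigma,y,y')$ which is locally uniformly convex in $y'$. Taylor's formula therefore gives
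\[
d_k(t)\ge\int_{X_0}|\kappa-t|\,|Y\cdot\nu|\dd s+C^{-1}\norm{\eta'}_2^2-C\norm\eta_2^2 .
\]
Using $\norm\eta_2^2\le\varepsilon\norm{\eta'}_2^2+C_\varepsilon\norm\eta_1^2$ and $\norm\eta_1\le Cm_k(t)$, we infer
\begin{equation}\label{eq:garding}
\int_{X_0}|\kappa-t|\,|Y\cdot\nu|\dd s+\norm\eta_{W^{1,2}}^2\le C\big(d_k(t)+m_k(t)^2\big).
\end{equation}
This bounds \eqref{eq:first} at $\lambda=0$.

We differentiate \eqref{eq:first}, integrate the term containing $\mathrm d\dot c$ by parts, and use the identity $(g\cdot a)(Y\wedge b)-(g\cdot b)(Y\wedge a)=(g\cdot Y)(a\wedge b)$. This gives
\[
\frac{\mathrm d^2}{\mathrm d\lambda^2}I_\beta=\int(\nabla\phi(c)\cdot Y)\,Y\wedge\mathrm dc
+\int\phi(c)\big(\dot Y\wedge\mathrm dc-\mathrm dY\wedge\dot c\big)+\big[\phi(c)\,Y\wedge\dot c\big]_{\partial\mathbb I}.
\]
Here $|\partial_\sigma c|\le C$, $|Y|\le C|\eta|$, $|\dot Y|\le C\eta^2$, and $|\partial_\sigma Y|+|\dot c|\le C(|\eta|+|\eta'|)$. As $\eta'=0$ on $\partial\mathbb I$, the last two terms are at most $C\norm\phi_\infty\norm\eta^2_{W^{1,2}}$. The first is at most $C\norm{\nabla\phi}_\infty\norm\eta_2^2$, which settles the case $\delta=1$.

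If $|c-\xi|\le\delta$, we replace $\nabla\phi(c)$ by $\nabla\phi(\xi)$ in the first term, with an error of at most $C\delta\norm{\nabla^2\phi}_\infty\norm\eta_2^2$. Writing $\mathrm dc=\mathrm d(c-\xi)$ and integrating by parts bounds the rest by $C\delta\norm{\nabla\phi}_\infty\norm\eta_{W^{1,2}}^2$. Now \eqref{eq:garding} concludes the proof.
\end{proof}

\begin{prop}[Only circular components can move]\label{prop:frozen}
Let $v,\tilde v$ be accumulation points of $(v^k)$ and let $t>0$ be regular. Every component of $\partial\{v>t\}$ on which $\kappa\not\equiv t$ is a component of $\partial\{\tilde v>t\}$, with the same orientation.
\end{prop}

\begin{proof}
It suffices to prove this for almost every $t$. Indeed, both boundaries depend continuously on the level at a regular level, and a $C^1$ limit of curves of constant curvature has constant curvature. Write $A=\{v>t\}$ and $\tilde A=\{\tilde v>t\}$.

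\emph{Step 1: conserved integrals.} Let $\vartheta$ be a unit tangent field of $\partial\Omega$, and let $\Sigma_r=\{z\pm r\vartheta(z):z\in\partial\Omega\}$. Every $\beta$ with compact support disjoint from $\Sigma_r$ satisfies \eqref{eq:ends}. If $t$ is regular and satisfies \eqref{eq:ae}, Lemma~\ref{lem:step} shows that $I_\beta(\gamma^k_t)$ converges on each branch. Moreover $I_\beta$ is continuous under $C^1$ convergence of curves with bounded curvature. Summing over the components, we get $I_\beta(\partial A)=I_\beta(\partial\tilde A)$. By the area formula,
\begin{equation}\label{eq:mult}
\sum_{x\in\partial A,\ c(x)=a}\operatorname{sgn}(t-\kappa(x))\,\tau(x)=\sum_{x\in\partial\tilde A,\ c(x)=a}\operatorname{sgn}(t-\kappa(x))\,\tau(x)
\end{equation}
for $\ell$-almost every $a\notin\Sigma_r$. We must exclude cancellation in these sums.

\emph{Step 2: reduction to countably many curves.} Let $\calW$ be the family of all components of $\partial\{v>t'\}$ and $\partial\{\tilde v>t'\}$ with $t'\in\mathbb Q$. We write $(x,\nu)\in\calW$ if one of these curves passes through $x$ with normal $\nu$. Let $t'>t$. Near a point of $\partial A\setminus\partial\{v>t'\}$ we have $v\le t'$, so inward variations in \eqref{eq:calib} give $\kappa\le t'$ almost everywhere there. For $t'<t$, outward variations give $\kappa\ge t'$ on $\partial A\setminus\partial\{v>t'\}$. Nested sets have equal normals where their boundaries touch. Consequently $(x,\nu(x))\in\calW$ for almost every $x\in\partial A$ with $\kappa(x)\ne t$. The same holds for $\tilde A$.

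\emph{Step 3: generic radii.} We claim that for almost every $r$, almost every point $(x,\nu)$ of every curve in $\calW$ satisfies
\begin{equation}\label{eq:generic}
(x-2r\nu,-\nu)\notin\calW\qquad\text{and}\qquad x-r\nu\notin\Sigma_r .
\end{equation}
The points at which a line crosses a $C^1$ curve orthogonally are isolated. So for fixed $(x,\nu)$ the first condition fails for only countably many $r$, and Fubini's theorem applies.

For the second condition, parametrize a curve of $\calW$ by arc length and consider the locally Lipschitz map $\Phi(s,r)=(x(s)-r\nu(s),r)\in\R^3$. The set $\{(z\pm r\vartheta(z),r)\}$ is a countable union of smooth embedded surfaces, with tangent vectors $(\pm\vartheta,1)$ and $(\vartheta\pm r\vartheta',0)$. At almost every $(s,r)$ which is mapped into one of them, $\partial_s\Phi=((1-r\kappa)\tau,0)$ and $\partial_r\Phi=(-\nu,1)$ are tangent to it, and $r\kappa(s)\ne1$. Then $(\nu,1)$ is normal to the surface. Orthogonality to $(\pm\vartheta,1)$ forces $\nu=\mp\vartheta$, which contradicts orthogonality to $(\vartheta\pm r\vartheta',0)$. So these $(s,r)$ form a null set, and the claim follows.

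\emph{Step 4: conclusion.} Fix $t$ such that Steps 1 and 3 apply. For $\ell$-almost every point $a$ in the union of the two curves of centers, every preimage of $a$ in $\partial A$ or $\partial\tilde A$ has $\kappa\neq t$, lies on $\calW$, and has its tangent parallel to the approximate tangent line of this union at $a$. By the area formula, these properties and \eqref{eq:mult} hold at $a=c(x)$, and \eqref{eq:generic} holds at $(x,\nu)=(x,\nu(x))$, for almost every $x\in\partial A$ with $\kappa(x)\ne t$. Any preimage of $a$, together with its normal, then equals $(x,\nu)$ or $(x-2r\nu,-\nu)$, and \eqref{eq:generic} excludes the second possibility. So the left hand side of \eqref{eq:mult} has exactly one term. It follows that $x\in\partial\tilde A$, with the same normal. The same holds with $A$ and $\tilde A$ interchanged.

Hence a component of $\partial A$ with $\kappa\not\equiv t$ has an interior point and a normal in common with $\partial\tilde A$. Near any such point both boundaries are graphs over the common tangent. Their curvatures agree almost everywhere where the graphs coincide, and both equal $t$ almost everywhere where they differ. Thus the graphs coincide, and by connectedness so do the two components.
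\end{proof}

\subsection{Circles and arcs do not drift}

In this subsection we assume, aiming at a contradiction, that $t^*>0$ is regular and that $\gamma^k_{t^*}$ does not converge on some branch over an interval $T\subset(0,\infty)$ centered at $t^*$. By shrinking $T$, which we do several times, we can make $\gamma^k_t$ uniformly as $C^1$-close to $\gamma^k_{t^*}$ as we wish for large $k$. In particular we may assume that $\gamma^k_t$ converges for no $t\in T$.

For regular $t$ the accumulation points of $(\gamma^k_t)_k$ form a connected set. Those with $\kappa\equiv t$ form a closed subset, and the others are finite in number by Proposition~\ref{prop:frozen}. Since the set is not a point, we conclude:
\begin{equation}\label{eq:allarcs}
\text{for regular }t\in T,\text{ every accumulation point of }(\gamma^k_t)_k\text{ has }\kappa\equiv t .
\end{equation}

\begin{lemma}[Sliding arcs force symmetry]\label{lem:sym}
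The sequence $(\gamma^k_{t^*})$ has an accumulation point $\gamma^*$ which is either a circle, or a circular arc such that $\partial\Omega$ coincides near both of its endpoints with one and the same circle or line $S$.
\end{lemma}

\begin{proof}
For closed curves this is \eqref{eq:allarcs}. Otherwise each accumulation point is determined by its initial point on $\partial\Omega$. So the initial points of $\gamma^k_{t^*}$ do not converge. As their steps tend to zero, they cross some subarc of $\partial\Omega$ infinitely often. If $T$ is short and $t\in T$ is regular, the initial points of $\gamma^k_t$ therefore accumulate at every point $x$ of the open middle third of this subarc. Fix such a point $x^*$, and let $\gamma^*$ be the arc of curvature $t^*$ starting there.

For $(x,t)$ near $(x^*,t^*)$, the arc of curvature $t$ which leaves $\partial\Omega$ orthogonally at $x$ first returns to $\partial\Omega$ at a point $z(x,t)\neq x$, which depends continuously on $(x,t)$. It does so orthogonally, by \eqref{eq:allarcs} for regular $t$ and by continuity for all $t$. An inversion centered at $x$ maps these arcs into distinct parallel lines. Hence $z(x,\cdot)$ is injective, and the image of the piece of $\partial\Omega$ which it traces is orthogonal to these lines and thus straight. So this piece lies on a circle or line $S_x$ through $x$. For $x$ near $x^*$ the pieces contain a common neighborhood of $z(x^*,t^*)$ in $\partial\Omega$. Therefore $S_x=S$ does not depend on $x$, and $S$ contains all $x\in\partial\Omega$ near $x^*$.
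\end{proof}

A \emph{model curve} of level $t$ is a circle, respectively an arc orthogonal to $S$, which has curvature $t$ and lies near $\gamma^*$. It is determined by its center $\xi$, and we denote the center of $\gamma^*$ by $\xi^*$. For arcs, $\xi$ lies on a curve $\Xi_r$. If $S$ is a line, then $\Xi_r=S$. If $S$ is a circle of radius $r_S$, then $\Xi_r$ is the concentric circle of radius $(r_S^2+r^2)^{1/2}$.

Fix a chart around $\gamma^*$ and let $V(\gamma)$ be the area below a graph $\gamma$ in it. By symmetry, all model curves of level $t$ have the same length and the same value of $V$, and both depend smoothly on $t$. Let $\calU$ be a small $C^1$-neighborhood of $\gamma^*$. We call a large index $k$ \emph{close} if $\gamma^k_t\in\calU$ for all $t\in T$. After shrinking $T$, this holds whenever $\gamma^k_{t^*}$ lies in a fixed smaller neighborhood of $\gamma^*$.

For close $k$ the number $V_k(t)-V(\gamma^k_t)$ does not depend on $t$. For two close indices $k<l$ its values differ by an integer multiple of $|\Omega|$. Indeed, the integer-valued function $\sum_{k<j\le l}\one_{O_j}(\one_{A^j_t}-\one_{A^{j-1}_t})$ has integral $V_l(t)-V_k(t)$, and it has the same distributional gradient as the signed indicator of the region between $\gamma^k_t$ and $\gamma^l_t$. Since $V_k(t)$ converges for almost every $t$ and $V$ varies little on $\calU$, the integer is zero for large $k$ and $l$. We may therefore normalize the $b_k$ such that $V_k(t)=V(\gamma^k_t)$ for close $k$. By \eqref{eq:allarcs} and continuity, on the interior of $T$ the function $F_\infty$ is the value of $\ell-tV$ on model curves, and $-F_\infty'$ is the value of $V$. In particular,
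\begin{equation}\label{eq:ac}
\mu_\infty\le C\dd t ,
\end{equation}
and for close $k$ the numbers $e_k(t)$ and $-h_k'(t)$ are the excess energy and the excess area of $\gamma^k_t$ over a model curve. Here and below $h_k'$ is the right derivative.

\begin{lemma}[Stability of model curves]\label{lem:stab}
If $\calU$ and $T$ are small enough, then for close $k$ and $t\in T$ there is a model curve of level $t$, with center $\xi_k(t)$, whose $C^1$-distance from $\gamma^k_t$ is at most $C(e_k(t)+h_k'(t)^2)^{1/3}$.
\end{lemma}

\begin{proof}
Model curves are critical for $\ell-tV$. The second variation in the normal direction $\zeta$ is
\[
Q(\zeta)=\int\big((\partial_s\zeta)^2-t^2\zeta^2\big)\dd s-\kappa_S\sum_{\text{endpoints}}\zeta^2 ,
\]
where $\kappa_S$ is the signed curvature of $\partial\Omega$ at the endpoints. This form has index one, and its kernel is the tangent space of the family of model curves of level $t$. For circles this follows by Fourier expansion. For arcs, sliding along $S$ gives the kernel element $\sin(ts)$, where $s$ is measured from the midpoint and $|ts|<\pi$. It has exactly one zero, so by Sturm--Liouville theory zero is the second eigenvalue, and it is simple.

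Next we vary the radius of the model curve, keeping the center of a circle fixed and moving that of an arc along its axis of symmetry. The normal velocity $\zeta_0=1+\partial_r\xi\cdot\nu$ is positive, because $|\partial_r\xi|$ equals $0$ or $r(r_S^2+r^2)^{-1/2}$. It satisfies $-\partial_s^2\zeta_0-t^2\zeta_0=-t^2$ and the natural boundary condition of $Q$, so $Q(\zeta_0,\zeta)=-t^2\int\zeta\dd s$ for all $\zeta$. Thus $Q(\zeta_0)<0$, and the functions with zero mean form the $Q$-orthogonal complement of $\zeta_0$. For large $K_0$ the form $Q(\zeta)+K_0(\int\zeta\dd s)^2$ is therefore non-negative with the same kernel as $Q$, and it is coercive in $W^{1,2}$ on a closed complement of this kernel.

Choose the model curve of level $t$ whose graph is nearest in $L^2$ to that of $\gamma^k_t$. The difference $\eta$ of the graphs is small in $C^1$ and orthogonal to the tangent space of the family. For $\zeta=\eta\,\partial_y\Psi\cdot\nu$, Taylor's formula gives
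\[
e_k(t)=\tfrac12Q(\zeta)+O\big(\norm\eta_{C^1}\norm\eta_{W^{1,2}}^2\big),\qquad-h_k'(t)=\int\zeta\dd s+O\big(\norm\eta_2^2\big).
\]
Hence $\norm\eta_{W^{1,2}}^2\le C(e_k(t)+h_k'(t)^2)$, with a constant which is uniform near $\gamma^*$. Since $\eta''$ is bounded, $\norm\eta_{C^1}^3\le C\norm\eta_{W^{1,2}}^2$.
\end{proof}

The next lemma says that a curve cannot travel without losing most of its remaining energy.

\begin{lemma}[Drift consumes energy]\label{lem:drift}
There are $K,\rho_0>0$ and $k_1$ with the following property. Let $\rho\le\rho_0$, and let $k\ge k_1$ be close, with
\[
|\xi_k(t^*)-\xi^*|\le\rho_0,\qquad\int_{T_{2\rho}}e_{k-1}\dd t\le\rho^{27}.
\]
Then there is $l\in(k,\infty]$ such that all indices $k\le j\le l$ are close and satisfy $|\xi_j(t^*)-\xi_k(t^*)|\le K\rho$, and such that
\[
\int_{T_\rho}e_{l-1}\dd t\le(\rho/2)^{27}\qquad\text{if }l<\infty .
\]
\end{lemma}

\begin{proof}
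All constants below are independent of $\rho$.

\emph{Step 1: pointwise bounds.} For $j\ge k-1$ we have $0\le h_j\le e_{k-1}$, and $h_j''\ge-C$ by \eqref{eq:ac}. For $t\in T_\rho$ we integrate the inequality $h_j(t+s)\ge h_j(t)+h_j'(t)s-Cs^2$ over that half of $[-\rho^9,\rho^9]$ on which $h_j'(t)s\ge0$. This gives $h_j\le C\rho^{18}$ and $|h_j'|\le C\rho^9$ on $T_\rho$. By \eqref{eq:h} and Lemma~\ref{lem:stab}, for $t\in T_\rho$ and close $j\ge k$,
\begin{equation}\label{eq:flat}
e_j(t)\le C\rho^{18},\qquad\gamma^j_t\text{ is within }C\rho^6\text{ of its model curve in }C^1 .
\end{equation}
Furthermore, Lemma~\ref{lem:square} and \eqref{eq:ac} give
\begin{equation}\label{eq:R}
\int_{T_\rho}R\dd t\le C\rho^{26},\qquad R(t):=\sum_{j>k}\big(d_j(t)+m_j(t)^2\big).
\end{equation}

\emph{Step 2: choice of $l$.} Two model curves of the same level with centers $\xi,\xi'$ cross each other. Their graphs differ by at least $C^{-1}|\xi-\xi'|$ in each direction, and also in $L^1$. The graphs of $\gamma^j_t$ and $\gamma^j_{t^*}$, on the other hand, are ordered. So for $t\in T_\rho$ and close indices not less than $k$, \eqref{eq:flat} implies
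\begin{equation}\label{eq:centers}
|\xi_j(t)-\xi_{j-1}(t)|\le C\big(m_j(t)+\rho^6\big),\qquad|\xi_j(t)-\xi_j(t^*)|\le C_1\rho ,
\end{equation}
with some $C_1\ge1$. Using this at a level with $R(t)\le C\rho^{25}$, we get $|\xi_j(t^*)-\xi_{j-1}(t^*)|\le3C_1\rho$.

Let $l$ be the first index after $k$ with $|\xi_l(t^*)-\xi_k(t^*)|>6C_1\rho$, or $l=\infty$ if there is none, and put $K=9C_1$. All indices up to $l$ are close, by induction: for $j<l$ the curve $\gamma^j_{t^*}$ is within $C\rho_0$ of $\gamma^*$, and the next step is small if $k_1$ is large. This proves the first assertion. If $l<\infty$, then \eqref{eq:centers} also gives
\begin{equation}\label{eq:moved}
|\xi_{l-1}(t)-\xi_k(t)|\ge\rho\qquad\text{for all }t\in T_\rho .
\end{equation}

\emph{Step 3: loss of energy.} Let $l<\infty$. We claim that
\begin{equation}\label{eq:loss}
e_{l-1}(t)\le C\rho^2R(t)\qquad\text{for all }t\in T_\rho .
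\end{equation}
Together with \eqref{eq:R} this gives $\int_{T_\rho}e_{l-1}\dd t\le C\rho^{28}\le(\rho/2)^{27}$ for small $\rho_0$, as desired.

If $R(t)\ge\rho^{12}$, then \eqref{eq:loss} follows from \eqref{eq:flat}. Otherwise $m_j(t)\le\rho^6$ for all $j>k$, so $\xi_j(t)$ moves by at most $C\rho^6$ in each step up to $l$. By \eqref{eq:moved} there are indices $k=j_0<\dots<j_N\le l-1$ with
\[
|\xi_{j_i}(t)-\xi_{j_{i-1}}(t)|\ge3\rho^3,\qquad N\ge C^{-1}\rho^{-2}.
\]
Fix $i\geq1$ and put $\xi=\xi_{j_i}(t)$. With $a^\perp=(-a_2,a_1)$ and in suitable coordinates, define
\[
\beta_0(a)=\begin{cases}
\frac12(a-\xi)^\perp&\text{for closed curves},\\
(-a_2,0)&\text{if }S=\{a_2=0\},\\
\frac12\big(1-(r_S^2+r^2)|a|^{-2}\big)a^\perp&\text{if }S=\{|a|=r_S\}.
\end{cases}
\]
Then $\curl\beta_0=1$ and $\beta_0(\xi)=0$. For arcs, $\beta_0$ vanishes on $\Xi_r$, which contains $c(x)$ whenever a curve meets $S$ orthogonally at $x$. So \eqref{eq:ends} holds for all graphs near $\gamma^*$. Integrating \eqref{eq:first} from the model curve, where $I_{\beta_0}=0$, to $\gamma^{j_i}_t$, we find
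\[
I_{\beta_0}(\gamma^{j_i}_t)=-r\,e_{j_i}(t).
\]
Let $\beta=\chi\beta_0$, where $\chi$ is a standard cutoff which equals one on $B_{\rho^3}(\xi)$ and is supported in $B_{2\rho^3}(\xi)$. Since $\beta_0(\xi)=0$, we have $\norm{\nabla^n\phi}_\infty\le C\rho^{-3n}$ for $n=0,1,2$. By \eqref{eq:flat}, the curve of centers of $\gamma^j_t$ lies within $C\rho^6$ of $\xi_j(t)$. Hence
\[
I_\beta(\gamma^{j_{i-1}}_t)=0,\qquad I_\beta(\gamma^{j_i}_t)=-r\,e_{j_i}(t).
\]
Two consecutive curves are within $C\rho^6$ of the same model curve in $C^1$, and so are the graphs which interpolate between them. Thus Lemma~\ref{lem:step} applies with $\delta=C\rho^6$ and yields
\[
e_{l-1}(t)\le e_{j_i}(t)\le C\sum_{j_{i-1}<j\le j_i}\big(d_j(t)+m_j(t)^2\big).
\]
Summing over $i$ gives $Ne_{l-1}(t)\le CR(t)$, which is \eqref{eq:loss}.
\end{proof}

\subsection{Convergence}

We can now prove the main result.

\begin{thm}[Convergence for the total variation]\label{thm:main}
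Let $\Omega$ be a bounded connected open subset of $\R^2$ with $C^\infty$ boundary, a rectangle, or a flat two-dimensional torus, and let $J$ be the total variation on $L^2(\Omega)$. Let $f\in\mathrm{BV}(\Omega)\cap L^\infty(\Omega)$ be non-zero with zero mean, and let the parameters be admissible. Then the whole sequence \eqref{eq:ppm} converges in $L^2(\Omega)$ to some $u^*$. Moreover $J(u^k)\to\lambda:=J(u^*)>0$ and
\[
\lambda u^*\in\partial J(u^*),\qquad\prox^J_\alpha(u^*)=(1-\alpha\lambda)u^*\quad\text{for }0<\alpha<1/\lambda .
\]
\end{thm}

\begin{proof}
Even reflection identifies functions on a rectangle with symmetric functions on a torus. It multiplies $J$ and $\norm\cdot^2$ by four and commutes with the proximal operator. So we may assume that $\Omega$ is smooth or a torus.

Suppose that $\gamma^k_{t^*}$ fails to converge on some branch, for a regular $t^*>0$, and let $\gamma^*$ be given by Lemma~\ref{lem:sym}. Let $(2K+1)\rho\le\rho_0$. Since $\gamma^*$ is an accumulation point and $e_k$ decreases to zero, some index $k$ satisfies the hypotheses of Lemma~\ref{lem:drift} with $|\xi_k(t^*)-\xi^*|\le\rho$. If $l<\infty$, we apply the lemma again with $(l,\rho/2)$ in place of $(k,\rho)$, and so on. The indices increase strictly, so all $j\ge k$ are close and
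\[
|\xi_j(t^*)-\xi^*|\le\rho+K\rho\big(1+\tfrac12+\tfrac14+\cdots\big)=(2K+1)\rho .
\]
By \eqref{eq:flat}, all these $\gamma^j_{t^*}$ are within $C\rho$ of $\gamma^*$. As $\rho$ is arbitrarily small, $\gamma^j_{t^*}\to\gamma^*$, a contradiction.

Hence all branches converge at all positive regular levels. If $v,\tilde v$ are accumulation points of $(v^k)$, then at these levels $\{v>t\}$ and $\{\tilde v>t\}$ have the same oriented boundary and the same area, so they coincide. Thus $v_+=\tilde v_+$. The same argument for the datum $-f$ gives $v=\tilde v$. The precompact sequence $(v^k)$ therefore converges to $v$, and Lemma~\ref{lem:rescale} gives the assertions with $u^*=v/\norm v$ and $\lambda=\norm v$.
\end{proof}

\section{General Functionals}

\subsection{A counterexample}

The proof of Theorem~\ref{thm:main} uses the geometry of the total variation. Some information beyond Assumptions~\ref{ass:P} and~\ref{ass:C} is indeed necessary, since every norm on $\R^3$ satisfies both.

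\begin{thm}[Failure of convergence]\label{thm:counter}
There is a norm $J$ on $\R^3$, of class $C^\infty$ away from the origin, whose eigenvectors are exactly the non-zero vectors in the plane $\{u_3=0\}$ and on the $u_3$-axis, and which has the following property. For every other $f\neq0$ and all admissible parameters, the accumulation points of \eqref{eq:ppm} form the whole circle $\{\norm u=1,\ u_3=0\}$.
\end{thm}

\begin{proof}
On the open upper hemisphere let $\varphi$ be the longitude, $w=1/u_3\ge1$, and $\psi=\varphi-w$. Let $0\le\chi\le1$ be smooth with $\chi=0$ on $[1,2]$, $\chi=1$ on $[8,\infty)$, and $|\chi'|<\frac14$. Put
\[
G=e^{-w}\big(\tfrac54+\chi(w)\sin\psi\big),
\]
and extend $G$ by zero to the equator and by $G(-u)=G(u)$ to the sphere. Then $G$ is smooth. For small $\varepsilon>0$ the function $J(u)=\norm u(1+\varepsilon G(u/\norm u))$ is a norm, because its Hessian at a unit vector $u$ annihilates $u$ and is close to the identity on $u^\perp$. On the sphere $\nabla J(u)=J(u)u+\varepsilon\nabla G(u)$, so the normalized eigenvectors are the critical points of $G$.

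If $w>1$ and $\partial_\varphi G=0$, then $\chi\cos\psi=0$ and $-e^w\partial_wG=\frac54+(\chi-\chi')\sin\psi>0$. So the critical points are the equator and the poles. The poles are the only maximizers, since $\frac94e^{-2}<\frac54e^{-1}$.

The optimality condition of \eqref{eq:ppm} reads
\begin{equation}\label{eq:sphere}
u^k=b_ku^{k+1}+\varepsilon\alpha_k\nabla G(u^{k+1}),\qquad b_k>0 .
\end{equation}
If $u^{k+1}$ is critical, then $u^k=u^{k+1}$. Hence no iterate is critical. By Lemma~\ref{lem:rescale}, $G(u^k)$ is non-increasing and all accumulation points are critical, so they lie on the equator. Thus $w_k:=1/|u^k_3|\to\infty$. Write $w=w_{k+1}$. By \eqref{eq:sphere} we have $\norm{u^k-u^{k+1}}\le Cw^2e^{-w}$, so the iterates eventually stay in one hemisphere, say the upper one. Choose longitudes $\varphi_k\in\R$ with $\varphi_{k+1}-\varphi_k\to0$, and let $\psi_k=\varphi_k-w_k$. The second derivatives of $\psi$ are $O(w^3)$, so \eqref{eq:sphere} gives
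\begin{align*}
\psi_k-\psi_{k+1}&=\varepsilon\alpha_k\,(\nabla\psi\cdot\nabla G)(u^{k+1})+O(w^7e^{-2w})\\
&=\varepsilon\alpha_k\,w^4e^{-w}\big(\tfrac54+\sin\psi_{k+1}+\cos\psi_{k+1}+o(1)\big).
\end{align*}
These increments tend to zero. For large $k$ the bracket is positive near $\frac\pi4+2\pi\mathbb Z$, and it is negative near $-\frac{3\pi}4+2\pi\mathbb Z$ because $\frac54<\sqrt2$. So $\psi_k$ eventually cannot cross the first set upwards or the second set downwards, and it is bounded. Therefore $\varphi_k=\psi_k+w_k\to\infty$ with increments tending to zero, and every point of the equator is an accumulation point.
\end{proof}

\subsection{Polyhedral functionals}

For polyhedral functionals much more than convergence is true. This class contains the discretized anisotropic total variation and the graph functionals $J_1$ and $J_\infty$ used in the experiments of \cite{BHPG}.

\begin{prop}[Finite termination]\label{prop:poly}
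Let $J(u)=\max_{p\in\mathcal K}\langle p,u\rangle$ for a symmetric polytope $\mathcal K\subset\R^n$. For admissible parameters, the sequence \eqref{eq:ppm} is eventually constant and equal to an eigenvector.
\end{prop}

\begin{proof}
The sets $\partial J(u)$ are faces of $\mathcal K$. If $v\in\partial J(v)$, then $\langle p-v,v\rangle=0$ for all $p$ in this face, so $v$ is its element of least norm. Hence there are only finitely many such $v$. By Lemma~\ref{lem:rescale} the accumulation points of $(v^k)$ form a connected subset of them, so $v^k\to v$ and $p^k\to v$ for some $v\in\partial J(v)$.

For large $k$ we have $\partial J(v^k)\subset\partial J(v)$. We also have $v\in\partial J(v^k)$, because this face contains $p^k$ and the faces which do not contain $v$ have positive distance from it. Therefore
\[
\langle p^k-v,v\rangle=0,\qquad\langle p^k-v,v^k\rangle=0,\qquad\langle p^k-v,v^{k-1}\rangle\le0 .
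\]
Testing \eqref{eq:rec} with $p^k-v$ gives $\theta_k\norm{p^k-v}^2\le0$. So $p^k=v$ for all large $k$, and $v^k=v$ by \eqref{eq:avg}.
\end{proof}

\section{Conclusion and Outlook}

The subsequence in the convergence theorem of \cite{BHPG} cannot be removed under the hypotheses of that theorem, even for smooth norms in three dimensions. It can be removed for the planar total variation with bounded data, and for polyhedral functionals the method even terminates.

We have not settled the case of the total variation in dimension three and higher, where our argument has no substitute for the curve of centers. In the plane, unbounded data, general Lipschitz domains, and the anisotropic total variation remain open, because Proposition~\ref{prop:reg} is not available for them. Theorem~\ref{thm:main} also gives no rate of convergence. We expect that the method can be adapted to prove uniqueness of the extinction profile of the planar total variation flow, but we have not carried this out.

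\end{document}
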